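\documentclass[10pt]{article}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Hamiltonian Cycles in Large Circulant Digraphs of Outdegree Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a set of three nonzero elements that generates $\Z_n$. The
{\it circulant digraph} $\Cay(\Z_n;S)$ has an arc from $x$ to $x+s$ for each
$s\in S$. Locke and Witte found two infinite families of such digraphs with
no Hamiltonian cycle, and asked whether there are others. We prove that
there are no others when $n$ is sufficiently large.

The cycle covers of the digraph can be viewed as lozenge tilings of a torus,
and the homology class of a cover determines the parity of its number of
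cycles. We choose a class of the right parity and join cycles by local
moves. The choice depends on the short additive relations among the elements
of $S$.
\end{abstract}

\section{Introduction}

Let $G=\Z_n$, and let $S$ be a set of nonzero elements that generates $G$.
A {\it cover} of $\Cay(G;S)$ is a permutation $\pi$ of $G$ with
$\pi(x)-x\in S$ for all $x$. We say that $x$ {\it travels by} $\pi(x)-x$.
A Hamiltonian cycle is a cover with only one cycle.

When $S=\{a,b\}$, all vertices in a coset of $\gen{a-b}$ must travel by the
same generator, and Rankin \cite{R} used this in 1948 to decide
Hamiltonicity. With three generators there are far more covers, and only
special cases have been settled. For example, Curran and Witte \cite{CW}
treat products of three or more directed cycles; Locke and Witte \cite{LW}
treat sets with two elements that differ by $n/2$; and Morris, Morris and
Webb \cite{MMW} treat the sets $\{2,3,c\}$.

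Locke and Witte found two families of non-Hamiltonian examples, and reported
that a computer search found no others with $n\leq95$. They asked whether any
others exist, and in particular whether any has odd order (see also
\cite[\S5]{M}). We answer this for all but finitely many $n$.

\begin{theorem}\label{main}
There is an $n_0$ with the following property. If $n\geq n_0$ and $S$ consists
of three nonzero elements that generate $\Z_n$, then $\Cay(\Z_n;S)$ has no
Hamiltonian cycle if and only if one of the following holds.
\begin{enumerate}
\item $n=12k$, and $S$ is a unit multiple of $\{6k,6k+2,6k+3\}$.
\item $n=2k$ and $S=\{a,b,b+k\}$, where $\gcd(a-b,k)=1$, $\gcd(a,2k)\neq1$ and
$\gcd(b,k)\neq1$; at least one of $a,k$ is odd; and either $a$ is even or both
$b$ and $k$ are even.
\end{enumerate}
\end{theorem}

The proof uses compactness and gives no value for $n_0$, so it leaves open the
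possibility of finitely many sporadic examples.

Theorem 3.1 of \cite{LW} states that the digraphs in the first family are not
Hamiltonian. Theorem 4.6 of \cite{LW} states that a connected digraph
$\Cay(\Z_{2k};a,b,b+k)$ is non-Hamiltonian exactly under the conditions listed
for the second. We therefore assume throughout that no two generators differ
by $n/2$, and construct Hamiltonian cycles outside the first family.

Several ingredients have earlier sources. Covers are perfect matchings of a
hexagonal lattice on a torus, which are described by height functions
\cite{T}, and Lemma~\ref{parity} is a form of Kasteleyn's sign rule \cite{K}.
Joining cycles by flipping faces is the method of Umans and Lenhart \cite{UL}
for grid graphs, and Sheffield \cite{S} carries it out one homology class at a
time. The three-arc exchange that we use appears in \cite{LW}. The link between
cycles on a torus and primitive lattice points is used in \cite{CW}, and
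permutations of parallel paths are composed by concatenating patterns in
\cite{MMW}.

Sections 2 and 3 set up covers and flips, and Section 4 disposes of a few very
short relations. Section 5 treats generators with at most one independent
short relation, and Sections 6 and 7 treat those with two. Until Section 8 we
assume that $S$ is {\it reduced}, meaning that its differences generate $G$.

\section{Covers: Definitions and Basic Results}

\subsection{Classes and Parity}

Write $S=\{a,b,c\}$; we permute these names freely. For $x\in\Z^3$ put
$|x|=x_a+x_b+x_c$. Let $\Gamma$ be the lattice of {\it relations}, that is, of
all $x$ with $x_aa+x_bb+x_cc=0$. Let $\Gamma_0$ consist of those with $|x|=0$.
Since $S$ is reduced, some relation has $|x|=1$, and the coordinates
$(x_b,x_c)$ identify $\Gamma_0$ with a lattice such that $G=\Z^2/\Gamma_0$.

The {\it class} $\nu\in\Gamma$ of a cover counts the vertices that travel by
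each generator. It lies in the triangle with {\it corners} $\nu^a=(n,0,0)$,
$\nu^b$ and $\nu^c$. We often use the following standard fact.

\begin{quote}
$(*)$ Disjoint simple closed curves on a torus whose homology classes lie in
an open half-plane all have the same class, and this class is primitive.
\end{quote}

\begin{lemma}\label{parity}
The number of cycles in a cover of class $\nu$ is congruent modulo $2$ to
$[G:\gen a]+\nu_b+\nu_c+\delta$, where $\delta=0$ if $\nu-\nu^a\in2\Gamma_0$
and $\delta=1$ otherwise.
\end{lemma}

To see this, let $\sigma(x)=\pi(x)-a$. Its nontrivial cycles are disjoint
closed paths with steps $(1,0)$ and $(0,1)$ on $\R^2/\Gamma_0$. By $(*)$, their
number is congruent to $\delta$. They contain $\nu_b+\nu_c$ vertices, so
$\sigma$ has sign $(-1)^{\nu_b+\nu_c+\delta}$. Translation by $a$ has
$[G:\gen a]$ cycles. $\square$

\medskip
Call $\nu\in\Gamma$ with $|\nu|=n$ {\it odd} if the expression in the lemma is
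odd. This does not depend on which generator is named $a$. Indeed, the three
expressions differ by affine functions modulo $2$, and we will see that every
lattice point of the triangle is the class of a cover.

Call $S$ {\it lopsided} if $n$ is even and exactly one generator is odd. Some
generator $a$ has odd index $[G:\gen a]$, and then $\nu^a+x$ is odd exactly
when $x\in2\Gamma_0$ or $x_b+x_c$ is odd. The sum $x_b+x_c$ is even on all of
$\Gamma_0$ exactly when $S$ is lopsided. So the odd vectors form one coset of
$2\Gamma_0$ if $S$ is lopsided, and three cosets otherwise.

Given a primitive $v\in\Gamma_0$, the vectors $\nu$ lie on equally spaced
{\it lines} parallel to $v$. We measure distance by counting lines. The corners
$\nu^a$ and $\nu^b$ are then at distance $|v_c|$, which we call the
{\it length} of the {\it side} $(a,b)$. A line is {\it usable} if it contains
an odd vector. Then one of any two consecutive vectors on it is odd. If $S$ is
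not lopsided, every line is usable. By Lemma~\ref{parity}, if $S$ is lopsided,
\begin{equation}\label{usable}
\text{a line at distance $q$ from $\nu^s$ is usable if and only if }
q\equiv v_s\pmod 2.
\end{equation}

\subsection{Linear Covers}\label{linear}

Let $\nu=n(\alpha,\beta,\gamma)\in\Gamma$ with $|\nu|=n$. Any two vectors of
$\Gamma_0$ have determinant divisible by $n$. Hence there is a character
$\chi:G\to\R/\Z$ with
$$\chi(a)=\theta,\qquad\chi(b)=\theta-\gamma,\qquad\chi(c)=\theta+\beta$$
for some $\theta$. Conversely, each triple $(\beta,\gamma,\theta)$ that defines
a character comes from exactly one $\nu$.

Suppose $\nu\geq0$. Let $x$ travel by $c$ if $\chi(x)\in[0,\gamma)$, by $b$ if
$\chi(x)\in[\gamma,\beta+\gamma)$, and by $a$ otherwise. The map
$\sigma=\pi-a$ exchanges the first two intervals, so this is a cover, and its
class is $\nu$. We call it {\it linear}, since its height function is a rounded
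linear function.

There is a version for two generators. Let $y,z$ generate an abelian group $X$,
and let $(i,j)$ be primitive in their lattice of relations, with $i,j>0$ and
$i+j<|X|$. Put $d=\gcd(i,j)$ and $\ell=(i+j)/d$. As above,
$$\psi(y)=j/d,\qquad\psi(z)=-i/d$$
defines a homomorphism of $X$ onto $\Z_{|X|/d}$. Let the vertices with
$\psi\in[s,s+i/d)$ travel by $y$, and those with $\psi\in[s+i/d,s+\ell)$ by
$z$. By $(*)$ they form a single cycle $W_s$.

If $0\leq\psi(p+z)-s<\min(i,j)/d$, then $W_s$ has a {\it bend}
$p\to p+z\to p+y+z$, and the opposite vertex $p+y$ has
$\psi(p+y)=\psi(p+z)+\ell$. To {\it turn} the bend is to replace $p+z$ by
$p+y$. Turning the $d$ bends with $\psi(p+z)=s$, one at a time, changes $W_s$
into $W_{s+1}$.

\subsection{Passing to a Limit}

Suppose there are infinitely many reduced counterexamples to
Theorem~\ref{main}. Pass to a sequence along which each vector of $\Z^3$ is
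eventually a relation or eventually not one, and along which the parities of
$n$ and (for even $n$) of the generators are constant. The eventual relations
form a lattice $\Gamma_\infty$. We put $\hat G=\Z^3/\Gamma_\infty$, with
generators again called $a,b,c$.

Since $n\to\infty$, the rank of $\Gamma_\infty$ is at most two, and its vectors
with $|x|=0$ form a group $0$ or $\Z v$. In the latter case $v$ is eventually
primitive in $\Gamma_0$, and lines are taken parallel to $v$. From here on $n$
is large, and we pass to further subsequences without comment. It suffices to
find one Hamiltonian digraph in the sequence.

\begin{lemma}\label{primitive}
Let $\Lambda\subset\Z^2$ have index $n$, and suppose the length of its shortest
vector tends to infinity. Fix an integer $k\geq1$ and a nonempty open set
$U\subset\R^2$. If $x\in\Lambda$ is not divisible in $\Lambda$ by a prime
factor of $k$, then $x+k\Lambda$ eventually contains a primitive vector of
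$\Lambda$ lying in $nU$.
\end{lemma}

Take a basis $f,f'$ with $f$ shortest, of length $V=O(\sqrt n)$. The lines
$sf'+\R f$ are $n/V$ apart. So there is a nonzero $s=O(V)$, in the required
class modulo $k$, such that $sf'+tf\in nU$ for all $t$ in an interval of length
$L\geq\varepsilon n/V$, with $\varepsilon>0$ fixed. By inclusion and exclusion,
at least $(L/k)\prod_{p\mid s}(1-1/p)-2^{\omega(s)}$ of these $t$ are prime to
$s$ and in the required class, where $\omega(s)$ counts prime factors. This is
positive, since $L\to\infty$ and $s=O(L)$. $\square$

\section{Joining Cycles with Flips}

A {\it hexagon} of a cover consists of three {\it tails} $p+a$, $p+b$, $p+c$
that the cover sends to the three {\it heads} $p+a+b$, $p+b+c$, $p+a+c$. Two
matchings of tails to heads always use arcs of the digraph, and they differ by
a 3-cycle. A {\it flip} exchanges them. It preserves the class.

Fix a family of hexagons with disjoint sets of tails. A {\it link} is a path of
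the cover, possibly of length zero, from a head to the next tail. A
{\it chain} is a sequence of hexagons with two links from each to the next.
One chain {\it feeds} another if it sends links to two different hexagons of
the other.

\begin{lemma}\label{chain}
Suppose a cover has an odd number of cycles, and each cycle passes through a
hexagon of the family. Suppose the family is partitioned into chains, and each
chain except the first is fed by an earlier one. Then flipping some of the
hexagons gives a Hamiltonian cycle.
\end{lemma}

For now we also allow the third matching of each hexagon that differs from the
other two by a 3-cycle. Each tail is sent to each head by exactly one of the
three. We settle the matchings one by one, so that every cycle still passes
through an unsettled hexagon. Links may run through settled hexagons.

If a hexagon has two links to other unsettled hexagons, or two from them, then
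it has at most one link to itself. We settle it by a matching that does not
close this link. Thus we may shorten a chain at either end.

We may also settle a hexagon inside a chain and keep two links between its
neighbors. If its third head is not linked to its third tail, match that tail
to that head. Otherwise use any other matching.

Reduce the last chain in this way to the two hexagons $h,h'$ at which it is
fed. Besides its fed tail, $h$ has tails $p$ and $p'$. Besides the heads linked
to $h'$, it has a head $o$. A cycle meeting no other unsettled hexagon must
contain $p$ or $p'$. If $o$ is linked to one of these, say $p$, match $p'$ to
$o$; otherwise match either of them to $o$. The other of $p,p'$ now leads to
$h'$, where we send it to a head that is linked to neither $p$ nor $p'$. Then
both $p$ and $p'$ lead to other unsettled hexagons.

Continue with the remaining chains until one hexagon is left. The permutation
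induced on its tails is even, so some matching makes it a 3-cycle, and we have
a single cycle. Finally, at any hexagon of a single cycle, two of the three
matchings give a single cycle. So the third matchings can be replaced, one at a
time, by genuine ones. $\square$

\section{Generators with Special Relations}

\begin{lemma}\label{special}
For large $n$, the digraph is Hamiltonian in each of these cases.
\begin{enumerate}
\item $a$ generates $G$.
\item $a+b=2c$.
\item $a+b=0$.
\item $\gen{a,b}=G$ and $a-b$ has bounded order.
\item $a+b=\pm c$.
\item $S$ is lopsided and $2(a+b-2c)=0$.
\end{enumerate}
\end{lemma}

Case 1 is trivial.

{\bf Case 2.} The element $u=b-c$ generates $G/\gen c$, of order $d$ say. For
$0\leq l\leq d-2$, put $p_l=lu$ if $l$ is even and $p_l=lu+c$ if $l$ is odd.
Let $p_l$ travel by $b$, let $p_l+u$ travel by $a$, and let all other vertices
travel by $c$. These disjoint transpositions join the $d$ cosets of $\gen c$.
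This works for every $n$, whether or not $S$ is reduced.

{\bf Case 3.} Let $e=[G:\gen a]\geq2$. Give $lc+pa$ the coordinate $p\in\Z_M$ in
the $l$th coset, where $M\geq3$ is the order of $a$, and let $ec=\tau a$.

Suppose $e$ is even. Enter each even coset at the points of $\gen\tau$, travel
by $a$ until just before the next such point, and leave by $c$. In the next
coset travel by $-a$ back to the original coordinate, and leave by $c$. One
round adds $\tau$, so this is a single cycle.

Suppose $e$ is odd. Choose $p_0,\ldots,p_e$ with $p_{l+1}\neq p_l$ and
$p_e+\tau=p_0$. Two paths enter the $l$th coset at $p_l$ and $p_l+1$, move away
from each other, and leave at $p_{l+1}+1$ and $p_{l+1}$. They change places an
odd number of times, so they form one cycle.

{\bf Case 4.} Let $h=[G:\gen{a-b}]$. As $h$ is large, $(h-j)a+jb$ generates
$\gen{a-b}$ for some $0\leq j\leq h$. Repeat the word $a^{h-j}b^j$, as in
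\cite{R}.

{\bf Case 5.} The digraph is a triangular lattice on the torus $\R^2/\Lambda$,
where $\Lambda$ is the lattice of relations of $a,b$. A cover of class $\nu$ has
total homology $h(\nu)=(\nu_a\pm\nu_c,\nu_b\pm\nu_c)$. If $(*)$ applies and
$h(\nu)$ is primitive, the cover is Hamiltonian.

When $c=a+b$, $(*)$ always applies. When $a+b+c=0$, take a linear cover with
$\beta$ bounded away from $0,\frac12,1$ and with $\gamma$ small. Then
$3\theta=\gamma-\beta$. If $x$ travels by $c$, its next two successors have
$\chi$ near $-2\theta$ and $-\theta$. These values are not near $0$ or $\beta$,
and their sum is near $\beta$. So both vertices travel by $a$, or both by $b$.
The next vertex is $x\pm(a-b)$, which does not travel by $c$. Hence fewer than a
third of the arcs of any cycle are $c$-arcs, and $(*)$ applies.

The vectors $h(\nu)$ form a coset of a subgroup of index $1$ or $3$ in
$\Lambda$. If $\Gamma_\infty$ has rank one, Lemma~\ref{primitive} with $k=3$
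finishes the proof. Otherwise, by Case 2 and our standing assumption, the
longest side has length $w\geq3$. Two lines at distance $1$ or $2$ from each
other cross its interior away from its midpoint.

Choose a basis of $\Lambda$ in which $h(v)=(k,0)$, with $k\in\{1,3\}$, and write
$h(\nu)=(t,s)$. Along a line, $s$ is bounded and constant, and $t$ moves in
steps of $k$. If $k=1$, one of our two lines has $s\neq0$. If $k=3$, then $s$
changes by one from line to line, so one of them has $3\nmid s$. On that line
the primitive vectors have bounded gaps, and we take one close to the longest
side.

{\bf Case 6.} We may assume $a+b-2c=n/2$. If $n/2$ is even, then $c$ is the odd
generator. Apply Case 2 in $G/\gen{n/2}$. Since $d=[G:\gen c]$ is odd, the steps
of the cycle sum to $(n/2)c+(d-1)n/2=n/2$ in $G$. So it lifts to a Hamiltonian
cycle.

Otherwise we may write $G=\Z_k\times\Z_2$ with $k$ odd, $c=(x,0)$, $a=(x-1,0)$
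and $b=(x+1,1)$. Write $p$ for $(p,0)$ and $p'$ for $(p,1)$. Any disjoint
translates of the 4-cycles
$$\sigma_p=\bigl(p,\ (p+1)',\ p',\ p+1\bigr),\qquad\tau=(0,\ 1',\ 2,\ 1),$$
followed by translation by $c$, form a cover. Note that $\tau$ joins two cycles
into one if the first contains $0,2,1$ in this order and the second contains
$1'$.

Suppose $d=\gcd(x,k)\geq3$. Use $\sigma_0,\sigma_2,\ldots,\sigma_{d-3}$ and the
translates by $c$ of $\sigma_1,\sigma_3,\ldots,\sigma_{d-2}$. On the cosets of
$\gen c$ their product consists of the cycle $(0,2,\ldots,d-1,d-2,\ldots,3,1)$
and its primed copy. The translate of $\tau$ by $2c$ joins these.

Suppose $d=1$. Then $\tau$ or $\tau^3$ joins the two cosets of $\gen c$. We
obtain $\tau^3$ from the translates of $\tau$ by $0,c,2c$, which are disjoint
unless $x\in\{\pm1,\pm2,\pm\frac12\}$. For $x=-1,2,-\frac12$, $\tau$ itself
works. For $x=1$ we would have $a=0$, and $x=-2,\frac12$ fall under Cases 1
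and 3. $\square$

\medskip
From now on we assume that none of these six cases holds, under any naming of
the generators. In particular, when $v$ exists, the longest side has length at
least three.

\begin{lemma}\label{prism}
Let $G=\Z_k\times\Z_2$ with $k$ odd, $a,b\in\Z_k$ and $c=(0,1)$. Suppose $a,b$
have a primitive relation $(i,j)$ such that $k-i-j$ is odd, positive and at
most $\min(i,j)$. Then the digraph is Hamiltonian.
\end{lemma}

Form $W_0$ in $\Z_k$, with $y=a$ and $z=b$. Each vertex that it misses is the
opposite vertex $p+a$ of a bend. Take a copy of $W_0$ in each coset of $\Z_k$.
At each of these bends, replace the two paths by the word $bca$ from $p$ and the
word $acb$ from $p+c$. This covers all vertices and exchanges the two copies an
odd number of times. $\square$

\section{At Most One Short Relation}

Every character of $\hat G$ is a limit of characters of $G$. This is because a
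Hausdorff limit of the dual groups is a closed subgroup of $(\R/\Z)^3$ whose
annihilator is $\Gamma_\infty$. So the group $E$ of triples
$(\beta,\gamma,\theta)$ from Section~\ref{linear} converges to the
corresponding group $E_\infty$ for $\hat G$.

In a linear cover with $\gamma\leq\alpha,\beta$, each $x$ that travels by $c$
determines a hexagon $H_x$, with tails $x$, $x+a-b$ and $x+c-b$. These hexagons
are disjoint. If $x+a$ also travels by $c$, then two heads of $H_x$ are tails of
$H_{x+a}$. The third head is $x+c$.

\subsection{Relations with Sum Zero}

Suppose $\Gamma_\infty$ is $0$ or $\Z v$. If $a$ has odd index, then all points
of $2E$ are odd. The limit $2E_\infty$ contains all triples in the first case.
In the second it contains all triples over every second line. So we can
approximate by odd classes any point of some open segment inside the triangle,
together with any $\theta$.

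Choose the point and rename the generators so that $\gamma<\alpha,\beta$ and
$\beta/\gamma$ is irrational. (If the segment points at $\nu^a$, exchange $a$
and $b$.) Then choose a very small $\theta>0$ with
$(\beta+\theta)/(\beta+\gamma)$ irrational. Take odd linear covers whose
parameters converge to these. The real numbers $\theta$, $\theta-\gamma$,
$\theta+\beta$ define a linear map $\epsilon:\Z^3\to\R$ with
$\epsilon(\Gamma)=k\Z$ for some integer $k\geq1$. So $\epsilon$ maps $G$ to
$\R/k\Z$. Our family consists of the $H_x$ with $\epsilon(x)\in[0,\gamma)$.

A cycle without $a$-arcs would give an orbit of the rotation by $\beta+\theta$
modulo $\beta+\gamma$ that avoids $[0,\theta)$. This is impossible for large
$n$. So along every cycle, $\epsilon$ crosses an integer upward. It does so
only by steps $\theta$, and it never crosses one downward. Hence every cycle
visits $[0,\theta)$ modulo $k$, and meets the family.

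For $(i,j)\in\Z^2$, the points $la+ib+jc$ whose real value of $\epsilon$ lies
in $[0,\gamma)$ give a chain $C(i,j)$. These chains partition the family. They
are periodic under the projection of $\Gamma\cap\ker\epsilon$, which has finite
index in $\Z^2$.

If $\epsilon(x)<\gamma-\theta$, the link from $x+c$ travels by $b$ until
$\epsilon\in[\gamma,2\gamma)$, where it enters a hexagon. As $\beta/\gamma$ is
not an integer, its length takes two consecutive values $s-1,s$ for
$\epsilon(x)$ in two intervals much longer than $\theta$. So $C(i,j)$ feeds
$C(i+s,j+1)$ and $C(i+s+1,j+1)$. These two steps generate $\Z^2$, so by
periodicity every chain can be reached from any other. Lemma~\ref{chain}
applies.

\subsection{One Relation with Nonzero Sum}

Suppose $\Gamma_\infty=\Z\rho$ and $m=|\rho|>0$. By Lemma~\ref{special} we may
assume that $\rho_c\notin\{-1,0,1\}$. Choose the names so that, in addition,
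$a$ has odd index if this is possible.

For $x\in\Gamma_0$, take the triple of $\nu^a+x$ and put
$$k(x)=m\theta-\rho_b\gamma+\rho_c\beta\in\Z_m.$$
Let $\xi\in\Gamma$ have $|\xi|=1$, and let $\rho'=\rho-m\xi\in\Gamma_0$. From
$\chi(\xi)=0$ we get $k(x)=\det(x,\rho')/n$. No prime $p\mid m$ divides $\rho'$
in $\Gamma_0$, since $\rho/p\notin\Gamma$. Hence $k$ is onto. We choose a
residue class for $x$ as follows.

If $a$ has odd index, require $k(x)=1$, and let $M$ denote a large even number.

Otherwise $S$ is lopsided, $c$ is odd, and $\rho_a,\rho_b\in\{-1,0,1\}$. Let $M$
be large and odd, and require that $x\notin2\Gamma_0$ and that $x_b+x_c$ be
even. Then all entries of $x$ are even. We can also require $k(x)=1$ if $m$ is
odd. The same is true if $m$ is even and $\rho$ has an odd entry, for then $x$
and $\rho'$ are independent modulo $2\Gamma_0$. There remains $\rho=(0,0,m)$
with $m$ even. For $m=2$, Lemmas~\ref{primitive} and~\ref{prism} give a
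Hamiltonian cycle. For $m\geq4$ we require $k(x)\in\{1,2\}$.

Fix a large ratio $\beta/\gamma$, then $M$, and then a small $\beta$ for which
$\theta=(k(x)+\rho_b\gamma-\rho_c\beta)/m$ is irrational. For $1\leq s<M$, the
distance from $s\theta$ to $\Z$ exceeds $\beta+2\gamma$. This is clear if
$m\nmid sk(x)$, and otherwise it holds because $s\rho_c/m$ has absolute value
at least two. By Lemma~\ref{primitive}, these parameters are limits of those of
primitive vectors $x$ in our residue class.

For such an $x$, the map $\sigma$ of the linear cover has a single nontrivial
cycle $W=\chi^{-1}[0,\beta+\gamma)$. Take the product of its disjoint translates
$W+sa$, $0\leq s<M$, followed by translation by $a$. This cover has class
$\nu^a+Mx$, which is odd. Each $p\in W$ that travels by $c$ gives a chain
$H_p,H_{p+a},\ldots,H_{p+(M-1)a}$.

Every coset of $\gen a$ meets $W$, so every cycle meets some $W+sa$. The cover
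maps $W+sa$ onto $W+(s+1)a$, so the cycle follows $\sigma$ for $M$ steps. The
points $p$ are at most $\beta/\gamma+2$ steps apart on $W$. Hence every cycle
meets a hexagon, and the links from $p+c$ and $p+a+c$ feed the chain of the next
such point. Lemma~\ref{chain} applies again.

\section{Two Short Relations: Wires}

Now let $\Gamma_\infty$ have a basis $v,\lambda$ with $|v|=0$ and
$|\lambda|=m>0$. Define $\phi:\hat G\to\Z$ by $\phi(x)=\pm\det(v,\lambda,x)$,
with either sign, and let $A,B,C$ be its values on $a,b,c$. We picture $\hat G$
as a tube on which $\phi$ increases to the right. The following facts are
immediate.

\begin{itemize}
\item The kernel $F$ of $\phi$ has order $\gcd(A,B,C)$. It embeds in $G$, so it
is cyclic.
\item $G=\hat G/\gen\eta$, where $\phi(\eta)=n$ and $\gcd(m,|\eta|)=1$.
\item $[G:\gen a]$ divides $A$. So $A\neq\pm1$, and $A$ is even if $a$ is even.
\item The side $(a,b)$ has length $|A-B|/m$. If $A\neq B$ and
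$e=[\hat G:\gen{a,b}]$, the relations between $a$ and $b$ in $\hat G$ are the
multiples of $(B/e)a-(A/e)b=0$.
\item The lines are the level sets of the {\it flux} $J=\phi(\nu)/n$.
Consecutive lines differ by $m$, and $\nu^a$ has flux $A$.
\end{itemize}

\subsection{States and Jumps}

Fix a side $(a,b)$ of length $w$, with $A<B$. Fix a usable line $J=B-qm>0$,
where $q\in\{1,2\}$ and $q<w$. Put $g=b-a$.

The $wm$ cosets of $\gen g$ in $\hat G$ are {\it rows}. Adding $b-c$ permutes
them in $m$ cycles of length $w$, called {\it rings}. The $e$ cosets of
$\gen{a,b}$ are {\it planes}. Each plane is a square grid on a cylinder, and has
$r=wm/e$ rows. A ring runs through the planes cyclically, so $e\mid w$.

A {\it state} $R$ is a set of rows, called {\it holes}, with $q$ in each ring.
In its cover of $\hat G$, the holes travel by $a$ and the other rows by $b$. In
a plane with $z$ holes, $r$ steps add $(B/e-z)g$. We call $R$ {\it open} if
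$B/e-z>0$ for every plane. The plane then splits into $B/e-z$ {\it wires},
which are paths running to the right, permuted cyclically by $g$. There are $J$
wires in all.

A {\it jump} of length $k\leq e$ at $x$ is defined as follows. Put $x_0=x$ and
$x_{l+1}=x_l+c-s$, where $s$ is the generator used in $R$ by the row of
$x_l+c-a$. We require that $x_k$ lie in a hole and that $x_0$ not lie in one.
Change the cover so that
\begin{itemize}
\item $x_0,\ldots,x_{k-1}$ travel by $c$;
\item $x_0+g,\ x_0+2g,\ldots$ travel by $a$;
\item $x_k,\ x_k+g,\ldots$ travel by $b$.
\end{itemize}
This is again a cover. Far to the left it has state $R$, and far to the right
one hole has advanced $k$ places along its ring. A {\it hop} is a jump of
length one. Moving a hop from $x$ to $x+g$ flips the hexagon with tails $x$,
$x+g$, $x_1$.

A jump is {\it safe} if both states are open and its cover has no finite cycle.
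It then matches the wires on the left with those on the right. We perform
sequences of safe jumps by placing them far apart. The sequences that begin and
end at $R$ induce a group $\Pi$ of permutations of its wires. A {\it tour} is a
sequence that returns to its initial state and has $w$ arcs of type $c$.

\begin{lemma}\label{criterion}
Suppose that safe sequences lead from $R$ to all its translates, and that an odd
number of safe tours can be inserted in a closed one. If $J\leq2$, or if $\Pi$
contains all even permutations, the digraph is Hamiltonian.
\end{lemma}

A safe sequence from $R$ to $R+\eta$ of bounded length gives a cover of $G$
with flux $J$. Its cycles are those of a permutation of the $J$ wires. Since
$|v_c|=w$, a tour changes the class by $\pm v$. So we can make the class odd.
If $J\leq2$ we are done. Otherwise an even permutation from $\Pi$ turns the
result into a $J$-cycle. $\square$

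\medskip
Any closed safe sequence whose number of $c$-arcs is an odd multiple of $w$
serves equally well in place of the tours. To find $\Pi$, we use the fact that
a transitive group generated by 3-cycles is alternating.

\subsection{Sides with Several Planes}

\begin{lemma}\label{several}
If $J>e\geq2$, the digraph is Hamiltonian.
\end{lemma}

First, a jump of length $k<e$ between open states is safe. Its $c$-arcs are too
few to lead from a plane back to itself. The intermediate planes only lose an
arc. In each of the two end planes, some wire runs the whole length of the
cylinder, and a cycle of $a$- and $b$-arcs would block it.

A state is open when each plane has at most $Q=B/e-1$ holes, and $J>e$ means
$qm<eQ$. Let $R$ consist of the rows
$$\lfloor l/q\rfloor a+l(b-c),\qquad 0\leq l<qm.$$
The $l$th hole lies in plane $l$ modulo $e$. Let each hole hop once, in
decreasing order of $l$. The plane numbers remain distinct elements of
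$\{0,\ldots,qm\}$, so all these states are open. This leads to $R+(b-c)$.

The open state $R+a+q(b-c)$ differs from $R$ only in the first ring, where its
holes are again consecutive. Call a plane {\it free} if the other rings put
fewer than $Q$ holes in it. Those holes are evenly spread and leave room for at
least $q+1$ more. So at least $\min(e,q+1)$ planes are free. Move the holes of
the first ring along its rows in free planes.

If $q=1$, we can reach any such row, and make a tour. If $q=e=2$, both planes
have room for both holes, and the same is true. If $q=2<e$, keep the two holes
in consecutive free rows, moving the front one first. For a tour, take the front
hole around the ring, skipping the plane of the rear one, until it is just
behind the rear one. Then advance each once. All these jumps have length less
than $e$. Combining the two translations, we reach every translate of $R$.

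Now repeat the sequence from $R$ to $R+(b-c)$ until it closes. At each of its
hops, $x$ and $x+g$ lie on consecutive incoming wires of one plane, and $x_1$
lies on a wire of another. Moving the hop by multiples of $g$ therefore puts
3-cycles in $\Pi$ that connect all wires of these two planes. Every plane always
keeps a wire, and hops occur between all consecutive planes. So these 3-cycles
generate a transitive group, and Lemma~\ref{criterion} applies. $\square$

\subsection{Sides with One Plane}

Let $e=1$. Number the rows by $\Z_r$ so that $a$ and $b$ add one. The rings are
the residue classes modulo $m$. There are integers $0<D<r$ and $\kappa$ with
\begin{equation}\label{kappa}
c+(D-1)b=\kappa g,
\end{equation}
and $D=um$ with $\gcd(u,w)=1$. A hop moves a hole from row $p$ to row $p+D$, and
{\it passes} the rows in between. The path from $x+c$ first reaches the row of
$x$ at $x+Kg$, where
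$$K=\kappa-(\text{number of holes passed}).$$
Call the hop {\it good} if $K\geq2$ and $K\not\equiv1\pmod{J-1}$.

\begin{lemma}\label{hop}
A hop is safe if $J\geq2$ and $K$ is not a nonpositive multiple of $J+1$. It is
also safe if $J=K=1$. If $J\geq3$ and a closed safe sequence at $R$ contains a
good hop, then $\Pi$ contains all even permutations.
\end{lemma}

In $r$ steps, a path that avoids $x$ advances by $J-1$, $J$ or $J+1$ times $g$.
The first occurs only if it passes to the right of $x$ and then to the left of
$x_1$. The path from $x+g$ reaches $x_1+(J-K)g$, so this needs $K>J$. Thus no
finite cycle avoids $x$ if $J\geq2$ or $K\leq1$. If $K\geq1$, the path from
$x+Kg$ stays to the right of $x$. If $K<0$, it advances by $(J+1)g$ at a time
until it is no longer to the left of $x$. This proves the claims about safety.

For a good hop, $x$ and $x+g$ come from $x+c-Kg$ and $x+c-(K-1)g$. So they lie
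on consecutive incoming wires that have not met $x_1$. The path through $x$ next
passes $x_1+(J-1)g$. The path through $x+g$ passes $x_1+(J-K)g$, and advances by
$(J-1)g$ at a time while it is to the left of $x_1$. Neither meets $x_1$. So
moving the hop by $g$ gives a 3-cycle containing two consecutive wires. Its
translates generate a transitive group. $\square$

\medskip
Suppose that $J\geq2$ and all hops have $K\geq1$. Then every state can be
reached from every other, and tours exist. So
\begin{equation}\label{free}
\text{the digraph is Hamiltonian if $J=2$, or $m\geq2$, or some hop is good.}
\end{equation}
Indeed, if $m\geq2$, moving a hole in another ring changes $K$ by one. When
$J\geq3$, one of two consecutive positive values is good.

\begin{lemma}\label{one}
Let $e=1$, $J\geq2$, $B\geq|A|,|C|$ and $(A,C)\neq(-B,-B)$. Suppose that
$w\geq2q$ or $A>0$. Suppose also that either
\begin{itemize}
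\item $A\leq C$ and $w\geq3$; or
\item $A\leq0$, and $m\geq2$ or $J=2$.
\end{itemize}
Then the digraph is Hamiltonian, except possibly when $q=2$, $u=3$, $w\leq5$
and $2\leq\kappa<2m$.
\end{lemma}

By (\ref{kappa}), $\kappa(B-A)=C+(D-1)B$. Under our hypotheses, $\kappa\leq1$
would force $D\leq3$ and one of the relations $c=0$, $c=-b$, $c=\pm(b-a)$,
$c=-a$, $c=-a-b$. All are excluded, so $\kappa\geq2$. The same equation gives
$\kappa>(D-2)/2$.

{\bf First suppose that $A>0$ or $\kappa\geq qm$.} Then all hops have $K\geq1$.
By (\ref{free}), we need a good hop only when $m=1$ and $J\geq3$. In that case
$A\leq C$ and $w\geq3$.

If $q=1$, then $K=\kappa$ and $(J-K)g=a-c+(r-D)b$. Applying $\phi$ shows that
$K\leq J$, with equality only if $c=a+b$, or if $c=a+2b$ and $C=B$. These are
Cases 5 and 4 of Lemma~\ref{special}. So $1<K<J$, and the hop is good.

If $q=2$ and $2\leq u\leq w-2$, a hop may or may not pass the other hole, so $K$
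takes two consecutive values. If $q=2$ and $u=1$, then $2\leq K\leq B/3$. If
$q=2$ and $u=w-1$, then $(J-K)g=a+b-c$, so $1\leq J-K\leq B/3$. Since $B=J+2$,
both give $1<K<J$.

{\bf Now suppose that $A\leq0$ and $\kappa<qm$.} Then $m\geq2$ and $u<2q$. If
$u=2$, then $w\geq5$. If $u=3$, we may assume $w\geq7$. Take $R=[0,m)$ if $q=1$.
If $q=2$, take
$$R=[0,m)\cup[sm,(s+1)m),\qquad s=\max(u,2).$$
To reach $R+1$ we need only move the holes of ring $0$. Each of their hops
passes $0$ or $m-1$ holes of other rings, and at most one of ring $0$.

If $u=3$, then $\kappa>m$, and all these hops are safe.

If $u=2$, then $\kappa\geq m$. Move the two holes together, the front one first,
so that neither passes the other. For a tour, bring the rear hole to row $4m$.
Let the front one hop $w-2$ times, and then let each hop once, beginning with
the one in row $4m$. The only hop that passes a hole of ring $0$ goes from $3m$
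to $5m$, and it passes no other hole.

If $u=1$, no hole of ring $0$ is passed. So all is well unless passing $m-1$
holes is unsafe. In that case $m\geq3$, and passing $0$, $1$ or $m-2$ holes is
safe. We use a {\it bypass}. First let the holes of ring $m-1$ hop once. Then
move ring $0$ to its new position, with a tour if desired. Finally take the
holes of ring $m-1$ around to their old positions. Each of these hops passes
$0$, $1$ or $m-2$ holes.

It remains to find a good hop. If all holes of $R$ hop once, starting from the
top, none is passed and $K=\kappa$. If we exchange the first two of these hops,
each has $K=\kappa-1\geq1$. When $J\geq3$, one of these values is good.
Lemmas~\ref{criterion} and~\ref{hop} finish the proof. $\square$

\subsection{Sliding a Cycle}

The last construction has wires in both directions, and so it works when the
flux is small or zero. Here we call the generators $x,y,z$.

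\begin{lemma}\label{slide}
Let $S$ be lopsided. Let $\mu\in\Gamma_\infty$ be primitive, with $\mu_x\geq2$,
$\mu_y=i>0$, $\mu_z=j>0$ and $|\mu|=tm$. Suppose that $2(i+j)/t<|\phi(x)|$, and
that the lines at distance two from $\nu^x$ are usable. Then the digraph is
Hamiltonian if
\begin{itemize}
\item $t=1$ and $x$ is odd; or
\item $t=2$, and $x$ is even or $m$ is odd.
\end{itemize}
\end{lemma}

Take $\phi(x)>0$, and form the cycles $W_s$ of Section~\ref{linear} in
$X=\hat G/\gen x$. Put $P=|X|/d$. Lift $W_0$ to $\hat G$, and let all other
vertices travel by $x$. The lift is a {\it bundle} of $\mu_x$ wires that run to
the left and are permuted cyclically by $x$.

A bend at $p$ lifts to hexagons with tails $p+lx$, $p+z+(l-1)x$ and
$p+y+(l-1)x$, for $l\in\Z$. Each has two links to the next. Flipping all those
to the right of some position turns the bend there. By such turns, placed far
apart, slide $W_0$ to $W_T$, where $T\equiv\psi(\eta)\pmod P$ is large but
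bounded. This gives a cover of $G$.

When $t=1$ we have $2\ell<P$. We then slide a second cycle $W_{s+\ell}$ along
with $W_s$, always moving the second cycle first.

Around each turn of the first cycle, take a long stretch of its hexagons as a
chain. Each chain feeds its neighbor on the left, because the bundle has at
least two wires. Every cycle that meets the first bundle meets a chain. So does
every maximal run of $x$-arcs. Indeed, the two cycles sweep over a point of $X$
alternately, so one end of the run is at a turn of the first.

A cycle might still stay within the second bundle. But each turn diverts one
incoming wire out of its bundle, and by moving the turn through multiples of $x$
we choose which. So we can divert all the wires that cross a given position.
Lemma~\ref{chain} now applies if the class is odd.

To find the parity we count the nontrivial cycles of $\pi-x$. Lift $\psi$ to a
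linear map $\Z^3\to\Z$ that vanishes on $x$. The paths of $\pi-x$ over $W_s$
lift to the sets
$$\{p\in\Z^3:\ |p|=l,\ \ \psi(p)-kP\in[s,s+\ell)\},\qquad(l,k)\in\Z^2,$$
and turns preserve the labels $(l,k)$. Translation by $v$ adds $(0,\pm t)$ to a
label. Translation by $\lambda$ adds $(m,k_1)$, where $k_1$ is odd if $t=2$.
Going once around $G$ adds $(|\eta|,k_2)$, where $k_2=(\psi(\eta)-T)/P$. Hence
each sliding cycle contributes $\gcd(t,mk_2-|\eta|)$ cycles.

If $x$ is odd, we want two cycles in all, so that the class lies in
$\nu^x+2\Gamma_0$. This is automatic for $t=1$, and for $t=2$ and $m$ odd we
choose the parity of $k_2$. If $x$ is even, the class lies on a usable line at
distance two from the even vector $\nu^x$. It is therefore odd if there is only
one cycle. This is automatic for even $m$, and for odd $m$ we again choose
$k_2$. $\square$

\section{Two Short Relations: Choosing a Line}

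\subsection{The Generators $a$, $a+2$, $a+3$}\label{twothree}

We begin with the case that contains the first Locke--Witte family. Suppose
that $S$ is lopsided and $v=\pm(1,-3,2)$. With $h=c-b$ we have $b=a+2h$ and
$c=a+3h$. So $h$ generates $G$, and $c$ is the odd generator.

The side $(a,b)$ has length two and two planes. By (\ref{usable}), the line
$J=(A+B)/2$ is usable. By Lemma~\ref{several} we may assume $|J|\leq2$. Then we
can write
$$A=-2i\leq0\leq B=2j,\qquad|i-j|\leq2,\qquad C=i+3j,\qquad ja+ib=0.$$

If $j=0$, the odd index of $c$ divides $i\leq2$, so $c$ generates $G$. If $i=0$,
then $a=n/2$ is even and $C=6$. As $c$ does not generate $G$, we get $12\mid n$.
This is the first family of Theorem~\ref{main}. So let $i,j\geq1$.

Let even vertices travel by $b$ and odd vertices by $a$. In $\hat G$ this gives
$j$ wires running right and $i$ running left. Put $g=2h$. A {\it detour} of
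length $s\geq0$ at an even vertex $p$ makes these changes:
\begin{itemize}
\item $p$ and $p+3h+sg$ travel by $c$;
\item $p+3h+lg$ travels by $b$, for $0\leq l<s$;
\item $p+lg$ travels by $a$, for $1\leq l\leq s+2$.
\end{itemize}

{\bf The case $j\geq3$.} Number the right wires modulo $j$. A detour of length
zero permutes successors by a 4-cycle $z\to k\to k+1\to k+2\to z$, where $z$ is
a left wire. Translating by $\gen{a,b}$, we can obtain any pair $z,k$, as far to
the right as we like.

A {\it block} consists of one or two consecutive copies of such a detour. In
both versions, the incoming wire $k+2$ turns back along $z$, and the incoming
$z$ turns back along $k$. The incoming wires $k,k+1$ leave as $k+1,k+2$ in the
first version, and as $k+2,k+1$ in the second. Thus a block is a {\it switch}
between two paths.

For each $z$ in turn, place a {\it group} of at least $j$ blocks on $z$, with
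$k$ decreasing by one from each block to the next. Consecutive switches of a
group are joined by a path. Only two paths in a group avoid its switches. These
are the turn onto $z$ at the first block and the turn off $z$ at the last.

Choose the first and last values of $k$ so that the wire leaving one group by
such a turn does not enter the next by one. Do this cyclically around $G$. Every
left wire is cut, so every cycle now meets a switch. Since $j\geq3$, some wire
joins a switch of each group to a switch of the next. Set the switches so as to
minimize the number of cycles. Then both paths of each switch lie on the same
cycle, and so there is only one cycle.

{\bf The case $j=2$.} Use one detour of length $[2G:\gen a]-1$, which is less
than $i$. The odd vertices then form a single path. Of the two right wires, one
ends at $p$. The other passes through all the vertices $p+lg$ and goes on. So at
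most one cycle has no $c$-arc. If there is none, we are done.

Otherwise the cover has two cycles. Add a detour of length zero a little farther
on, with its vertex $p$ on the cycle without $c$-arcs. Now every cycle has at
least two of the four $c$-arcs. The new 4-cycle has made the number of cycles
odd, so it is one.

{\bf The case $j=1$.} Here $i\in\{2,3\}$, since $a+b\neq0$. If $i=2$, reverse
$\phi$, so that its values on $a,b,c$ are $4,-2,-5$. Use the side $(c,a)$, whose
holes travel by $c$. It has one plane, and $r=9$, $q=J=1$, $D=6$, $\kappa=2$.
The hops
$$\{7,0,2\}\to\{7,6,2\}\to\{4,6,2\}$$
both have $K=1$, and together they translate the state by $4$. So every
translate can be reached safely, and the single wire is a Hamiltonian cycle.

If $i=3$, then $G=\Z_k\times\Z_2$ with $k$ odd, $b=(1,0)$, $a=(-3,0)$ and
$c=(3,1)$. The following words are Hamiltonian cycles:
\begin{align*}
&\bigl(baa\,(abba)^{(k-7)/4}\,aab\,c\bigr)^2 &&\text{if }k\equiv3\pmod4,\\
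&(abba)^{(k-1)/4}\,c\;aaba\,(abba)^{(k-9)/4}\,abaa\,c &&\text{if }k\equiv1\pmod4.
\end{align*}
To check this, start the three $c$-free words at $3$, $-1$ and $7$ respectively.
Each covers $\Z_k$ and ends at $0$.

\subsection{The Line Nearest the Largest Generator}\label{nearest}

Assume from now on that we are not in the case of Section~\ref{twothree}. Choose
the sign of $\phi$ and the names so that $A\leq C\leq B$ and $B\geq|A|$. The
side $(a,b)$ is then longest, of length $w\geq3$. Let $q\in\{1,2\}$ be least
such that $J=B-qm$ is usable. By (\ref{usable}), $q=2$ exactly when $S$ is
lopsided and $v_b$ is even.

If $A=-B$, there are two choices of sign. We prefer one with $C=B$, then one
with smaller $q$, and then one with $C\leq0$. In particular,
$(A,C)\neq(-B,-B)$.

\begin{lemma}\label{general}
If $w>2q$ or $A>0$, the digraph is Hamiltonian.
\end{lemma}

We first check that $J\geq2$. This is clear if $A>0$. Otherwise
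$J\geq m(w-2q)/2>0$. If $J=1$, then $(A,B)$ is $(-1,2)$, $(-2,2)$ or $(-3,3)$
for $q=1$, and $(-2,3)$, $(-3,3)$ or $(-5,5)$ for $q=2$.

For $q=1$, recall that no value is $\pm1$. So $A=-B$ and $C\in\{0,B\}$, and $F$
has prime order $B$. Then Case 5 or Case 4 of Lemma~\ref{special} holds. For
$q=2$, two of the values are even. So $(A,B)=(-2,3)$, $F=0$ and
$c\in\{0,\pm a\}$, which is excluded.

{\bf One plane.} If $e=1$, Lemma~\ref{one} applies unless $q=2$, $u=3$, $w=5$
and $2\leq\kappa<2m$. (When $A>0$, its proof meets no exception.) In that case
$m\geq2$, and (\ref{kappa}) gives $B\leq-2A$. Hence $-A\geq5m/3$.

Reverse $\phi$ and exchange $a$ with $b$. The line at distance one from the old
corner $\nu^a$ is usable by (\ref{usable}), and has flux at least $2m/3>1$. The
new value of $\kappa$ is $D-1-\kappa\geq m$. So all hops have $K\geq1$, and
(\ref{free}) applies.

{\bf Several planes.} By Lemma~\ref{several} we may assume $e\geq J$. Then
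$A\leq0$, since $e\mid A$ and $A<J$. Write $A=-ie$ and $B=je$, so that $ja+ib=0$
and $0\leq i\leq j$. We have $j\geq2$, and $J\leq e$ reads
$$(j-1)w\leq q(i+j).$$
If $q=2$ and $w$ is odd, then $b$ is the odd generator, so $i$ is even. Also
$i\neq j$ in that case, since the other sign would give $q=1$. The remaining
solutions are
$$\begin{array}{c|cccc}
(i,j)&(2,3)&(1,2)&(2,2)&(3,3)\\ \hline
w&5\ \ (q=2)&3q&3q\text{ or }4q&3q
\end{array}$$

Suppose $C\in\{A,B\}$. Then two generators differ by an element of order $w$,
and there is a second longest side. We may assume that it is also in the table,
with the same ratio $i/j$. Subtracting the two relations when they have the same
coefficients, we find that $A=-B$ and $C=B$ in every case. So $a+b$ and $a+c$
are distinct elements of order $2$ or $3$ in the cyclic group $F$. Both lie in
$\gen{b-c}$, and Case 4 of Lemma~\ref{special} holds. We may thus assume
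$A<C<B$.

{\it The column $(2,3)$.} Here $e=m=5$, $A=-10$ and $C\in\{0,10\}$. The usable
line $J=-5$ crosses the side $(a,c)$. That side has length $2$ or $4$, and an
even number of planes. Reverse $\phi$ and apply Lemma~\ref{several}.

{\it The column $(1,2)$.} Here $b=-2a$, $J=e\in\{2,3,6\}$ and $C\in\{0,e\}$.
Also $\hat G=\gen a\oplus F$ with $|F|=e$.

Let $C=0$. The side $(c,b)$ has two planes, so Lemma~\ref{several} applies if
$e>2$. If $e=2$, then $c$ is odd and of order two. Apply Lemma~\ref{prism} to
the primitive relation $(l,(k+l)/2)$, where $k-3l\in\{2,6,10\}$.

Let $C=e$. If $e=2$, the generator of odd index would generate $G$. If
$e\in\{3,6\}$, let every vertex travel by $c$. The wires are the elements of
$\hat G/\gen c=\Z_e$, in which $a=1$ and $b=-2$. The steps $a-c,b-c,b-c$,
repeated $e/3$ times, form a closed walk with one vertex on each wire. Permuting
successors along it acts on the wires as an $e$-cycle $\tau$, which commutes
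with adding $3$ and adds $1$ modulo $3$. With $s$ copies, the return permutation
is $\omega\tau^s$ for a translation $\omega$. Choose $s$ so that this is
nontrivial modulo $3$ and, if $e=6$, is an odd permutation. It is then an
$e$-cycle.

{\it The columns $(j,j)$.} Here $A=-B$, and $f=a+b$ has order $j$. If $w=3$,
then $S$ is not lopsided, by Section~\ref{twothree}. So both signs give the same
$q$, and $C\leq0$. Either $w=3q$ and $-C=J=B/3$, or else $w=4q$, $J=B/2$ and
$C\in\{0,-B/2\}$. Use the side $(c,b)$. It has length at least $2q$, and $e'$
planes, say. If $1<e'<J$, we are done by Lemma~\ref{several}.

Suppose $e'\geq J$. If $C=0$, then $c$ has order two, so $c=a+b$. Otherwise
$b=-2c$ or $b=-3c$, and $\hat G=\gen c\oplus\gen f$, so $C=-j$. If $b=-2c$, the
values of $\phi$ are $-4,4,-2$, and the generator of odd index generates $G$. If
$b=-3c$, then $m=\gcd(4,2j)$ and $wm=6j$, so $j=2$ and $w=3$. But then $c$ has
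index two, and $S$ is lopsided. All of these are excluded.

Suppose $e'=1$. If $m=1$, then $J=2$. So Lemma~\ref{one} applies to the side
$(c,b)$, unless that side has length four, $q=2$, $u=3$ and $2\leq\kappa<2m$. In
that case $\kappa(B-C)=(3m-2)B$. This forces $C=-B/3$, $m=2$ and $\kappa=3$.
Then $|F|=2$, and (\ref{kappa}) gives $a=3c$ and $b=f-3c$. Thus
$G=\Z_k\times\Z_2$, with $c=(1,0)$, $a=(3,0)$ and $b=(-3,1)$. A Hamiltonian
cycle is
$$c^{k-1}\,b\;caca\,c^{k-9}\,acac\;b.\qquad\square$$

\subsection{Differences of Order Three or Four}

There remain the lopsided sets with $q=2$, $w\leq4$ and $A\leq0$. Up to order
and sign, $v$ is $(1,2,-3)$, $(2,2,-4)$, $(3,-3,0)$ or $(4,-4,0)$. The first two
were treated in Section~\ref{twothree} and Lemma~\ref{special}.

So let $S=\{x,y,z\}$, where $y-z$ has order $w\in\{3,4\}$. Put
$M=\lambda_y+\lambda_z$ and $N=\lambda_x$. For one choice of sign,
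$$\phi(x)=wM,\qquad\phi(y)=\phi(z)=-wN,\qquad m=M+N.$$
Here $M,N\geq0$, since $A\leq0$. If $w=3$, then $x$ is odd, and $q=2$ implies
$M>N$. The index of $\gen{y,z}$ in $G$ divides $N$ and exceeds one, so $N\neq1$.
The lines at distance two from $\nu^x$ are usable. When $w=4$, the same holds
for the other corners.

{\bf The case $M=0$.} Here $w=4$. Reverse $\phi$ and use the side $(x,y)$, with
$J=2m$. If it has one plane, then $\kappa=D$ and Lemma~\ref{one} applies.
Otherwise Lemma~\ref{several} applies unless $x$ has order two. But then
$x=2(y-z)$, and $y,z$ generate $G$.

{\bf The case $N=0$.} Since $y\neq-z$, we may assume that $y$ has order at least
four. On the side $(y,x)$ this order is $wm/e$, and $J=(w-2)m$. So $J>e$, and we
may assume $e=1$. Then $\kappa=D-1$, and Lemma~\ref{one} applies if $w=4$.

Let $w=3$, so that $J=m\geq2$ and $z=-(D-1)y$. Each ring has one row that is not
a hole, which we call a {\it gap}. Start with $m$ consecutive gaps.

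If $u=1$, then $m\geq3$. A hop moves a gap down by $m$, and $K$ is the number of
gaps it crosses. Moving the top gap translates the state by one, and this hop is
good. If three consecutive gaps leapfrog one another, they return after nine
safe hops. So Lemma~\ref{criterion} applies.

If $u=2$, a hop moves a gap up by $m$, and $K$ is $m-1$ minus the number of gaps
it crosses. For $m\geq3$, use the bypass from Lemma~\ref{one}, with gaps in
place of holes. Its hops have $K\geq1$, and its first hop is good. For $m=2$,
the element $y$ has order six and $z=3y$. Then $x$ has index three, $n=12k$ and
$2kx=z$. A Hamiltonian cycle is $(yyzxyx)^k(yxzyyx)^k$.

\medskip
Now let $M\geq1$ and $N\geq2$. A relation $\mu=t\lambda+sv$ meets the numerical
conditions of Lemma~\ref{slide} if its entry $i=\mu_y$ satisfies
\begin{align*}
&0<i<M,\quad i\equiv\lambda_y\pmod w &&(t=1),\\
&0<i<2M,\quad i\equiv2\lambda_y+w\pmod{2w} &&(t=2).
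\end{align*}

{\bf The case that $x$ is odd.} Then $N$ is even. If $M>w$, take $t=1$.
Otherwise $M=3$. For $w=3$ this is because $M>N$, and for $w=4$ it is because
the odd index of $x$ divides $4M$. So $m$ is odd. Take $t=1$ if
$\lambda_y\equiv1$ or $2\pmod w$, and $t=2$ otherwise.

{\bf The case that $x$ is even.} Then $w=4$, and we may assume that $z$ is odd.
So $\lambda_z$ is even, and $N$ has an odd prime factor. If $M\geq5$, take
$t=2$. The side $(x,y)$ has $e=\gcd(4,\lambda_z)\geq2$ planes, and our line has
$|J|=2|M-N|$. So by Lemma~\ref{several} we may assume $2|M-N|\leq e$.

Let $M\in\{3,4\}$. If $4\mid\lambda_z$, take $t=2$ and $i=2M-4$. Otherwise
$N\geq M-1$. Apply Lemma~\ref{slide} to the relation $(M-2)y+2z+Nx=0$, with
$t=1$ and with $z$ in the role of $x$.

If $M\leq2$, then $N=3$. For $M=1$ we have $e=4$, so $y=-3x$. After $\phi$ is
reversed, the side $(x,z)$ has one plane, $u=1$ and $J=4$. Lemma~\ref{one}
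applies.

Finally let $M=2$. Rename $x$ as $a$, and name $y,z$ as $b,c$ so that $2c+3a=0$.
Take $A=-8$ and $B=12$. The side $(a,b)$ has two planes of ten rows each, and
$J=2$. A jump of length two moves a hole by $5a$ within its plane.

In each plane take five holes that are consecutive under adding $a$, and let the
rear one jump. In the other plane, this cuts a wire and rejoins it at the next
vertex, so no finite cycle contains a $c$-arc. In its own plane, the new path
first reaches the row of $x_0$ at $x_0+2c-s+4a$, where $s\in\{a,b\}$. This is
$x_0$ or $x_0-g$. So $K\leq0$, and as in Lemma~\ref{hop} there is no finite
cycle of $a$- and $b$-arcs. The jump is therefore safe.

These jumps move the two intervals of holes independently, so they reach every
translate of the state. Ten of them in one plane form a closed sequence with
$5w$ arcs of type $c$. Lemma~\ref{criterion} applies.

This proves Theorem~\ref{main} for reduced sets.

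\section{Generators That Are Not Reduced}

We use the skewed-generators argument (see \cite[\S4]{M}). Let the differences
of $S$ generate a subgroup $H$ of index $k\geq2$. Choose
$s_1,\ldots,s_{k-1}\in S$, with sum $s$, and let the coset $H+la$ travel by
$s_l$ for $1\leq l<k$. This shows that $\Cay(G;S)$ is Hamiltonian whenever
$\Cay(H;S+s)$ is. The set $S+s$ is reduced in $H$.

If $|H|$ is bounded and $n$ is large, then $a+s$ can be any element of $H$. We
make it a generator.

So let $|H|$ be large. By Case 2 of Lemma~\ref{special}, we may assume that $S$
is not an arithmetic progression. Consider the three choices
$s\in(k-2)a+S$. If $0\in S+s$ for all three, then $S$ is preserved by a
reflection $p\mapsto p_0-p$. This either exchanges two elements and fixes the
third, or fixes all three. So $S$ is a progression or has a difference of order
two, and both are excluded.

Thus some $S+s$ avoids zero, and we are done unless it lies in the first family.
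In that case $S=\{a,a+2h,a+3h\}$ for a generator $h$ of $H$, and this naming is
unique when $H$ is large. The values of $s$ to avoid are given by
$a+s\in\{0,-2h,-3h,(|H|/2)h\}$. For large $H$, this set contains no translate of
$\{0,2h,3h\}$. So one of our three choices works. This completes the proof of
Theorem~\ref{main}. $\square$

\section{Conclusion and Open Questions}

Proposition 5.1 of \cite{LW} states that if the two families contain all
connected non-Hamiltonian examples of outdegree three and order $n$, then
$\Cay(\Z_n;S)$ is Hamiltonian whenever $|S|\geq4$ and three elements of $S$
generate $\Z_n$. So we obtain the following.

\begin{corollary}
If $n\geq n_0$, $|S|\geq4$, and some three elements of $S$ generate $\Z_n$, then
$\Cay(\Z_n;S)$ is Hamiltonian.
\end{corollary}

The arguments above do not answer the following questions.

\begin{enumerate}
\item Does Theorem~\ref{main} hold for every $n$? An explicit bound on $n_0$
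would reduce this to a finite computation.
\item Can Lemma~\ref{chain} be used to remove the hypothesis on three elements
from the corollary?
\item Are there infinitely many connected non-Hamiltonian Cayley digraphs of
outdegree three on abelian groups that are not cyclic? Lemmas~\ref{parity}
and~\ref{chain} hold for these groups, but the case analysis uses the fact that
$G$ is cyclic.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{CW} S. J. Curran and D. Witte, Hamilton paths in Cartesian products of
directed cycles, {\it Ann. Discrete Math.} 27 (1985), 35--74.

\bibitem{K} P. W. Kasteleyn, The statistics of dimers on a lattice I,
{\it Physica} 27 (1961), 1209--1225.

\bibitem{LW} S. C. Locke and D. Witte, On non-Hamiltonian circulant digraphs of
outdegree three, {\it J. Graph Theory} 30 (1999), 319--331. Results are numbered
as in arXiv:math/9702227.

\bibitem{M} D. W. Morris, On Cayley digraphs that do not have hamiltonian paths,
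arXiv:1306.5443.

\bibitem{MMW} D. W. Morris, J. Morris and K. Webb, Hamiltonian cycles in
$(2,3,c)$-circulant digraphs, arXiv:math/0610010.

\bibitem{R} R. A. Rankin, A campanological problem in group theory,
{\it Proc. Cambridge Philos. Soc.} 44 (1948), 17--25.

\bibitem{S} S. Sheffield, Computing and sampling restricted vertex degree
subgraphs and Hamiltonian cycles, arXiv:math/0008231.

\bibitem{T} W. P. Thurston, Conway's tiling groups, {\it Amer. Math. Monthly} 97
(1990), 757--773.

\bibitem{UL} C. Umans and W. Lenhart, Hamiltonian cycles in solid grid graphs,
{\it Proc. 38th IEEE Symposium on Foundations of Computer Science} (1997),
496--505.

\end{thebibliography}

\end{document}
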